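# Chaos in Coupled Auto-Oscillating Systems at Any Level of Excitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two dissipatively coupled van der Pol–Duffing oscillators are proved to have chaotic trajectories for every positive excitation parameter and every non-negative Duffing coefficient. The case of ordinary van der Pol oscillators is included. Chaos occupies an open wedge on the plane (frequency mismatch – coupling value), whose vertex and direction are given by explicit formulas. The trajectories are trains of bursts with arbitrarily prescribed sequences of pauses. The order of their topological entropy is found, and the set that they form is shown to be non-attracting.

## I. Introduction

A pair of van der Pol oscillators with dissipative coupling is a standard model of mutual synchronization. Phase locking, quasiperiodic beats and oscillation death in this system have been studied at length [1–4]. Most of the analytical results rest on the quasiharmonic approximation, which requires the excitation parameter $\lambda$ to be small.

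Kuznetsov and Roman [5] went beyond this approximation numerically, by charting the regimes on the plane (frequency mismatch $\delta$ – coupling value $\mu$) at $\lambda=2.5$. For a quadratic potential they reported periodic regimes, quasiperiodic regimes and oscillation death. With a Duffing term of strength $\beta=1$ or $\beta=3$ they also found period doublings and chaos, and they attributed these to anisochronism. Oscillators with unequal excitation are treated in [6]. Proofs of chaos exist for some other diffusively coupled systems, where they use a nilpotent equilibrium [7, 8]. We know of no published proof for the system of [5].

In the present paper chaos is established for this system for **all** $\lambda>0$ and **all** $\beta\ge0$. The Duffing term is thus not needed for chaotic trajectories to exist, and their threshold in $\lambda$ is the threshold of auto-oscillation itself. Neither $\lambda$ nor $\beta$ is assumed small or large. The small parameter is the distance to the point $\mu=\lambda$, $\delta=\lambda^2+2\lambda$, where the two normal modes merge.

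Several known ideas enter the proof. The merging of modes is the non-semisimple 1:1 Hopf bifurcation, whose normal form was studied in [9]. Here it leads to the steady complex Ginzburg–Landau equation, which has the exact pulse of Hocking and Stewartson [10]. Afendikov and Mielke [11] described the return map near that pulse by means of a logarithmic twist and obtained cascades of multi-pulse solutions. Twist maps of this kind, and their relation to a scattering problem, are familiar from Hamiltonian saddle-center loops [12, 13]. We also use the stretching of paths, as in the theory of topological horseshoes [14]. We show that the oscillators can always be tuned to the pulse, compute the stretching exactly, and prove that it is always strong enough to give a horseshoe in the original equations.

## II. Coupled van der Pol oscillators

We consider the equations

$$
\begin{aligned}
&\ddot x-(\lambda-x^2)\dot x+U_1'(x)+\mu(\dot x-\dot y)=0,\\
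&\ddot y-(\lambda-y^2)\dot y+U_2'(y)+\mu(\dot y-\dot x)=0,
\end{aligned}\tag{1}
$$

and begin with the potentials $U_1=x^2/2$, $U_2=(1+\delta)y^2/2$. The characteristic polynomial at the origin is

$$[s^2+(\mu-\lambda)s+1][s^2+(\mu-\lambda)s+1+\delta]-\mu^2s^2 .$$

Let $\lambda>0$ and $\omega=\sqrt{1+\lambda}$. At $\mu=\lambda$, $\delta=\lambda^2+2\lambda=\omega^4-1$ this polynomial equals $(s^2+\omega^2)^2$. Near this point we write

$$\mu=\lambda-\kappa,\qquad \delta=\lambda^2+2\lambda+\sigma\kappa,\qquad\kappa>0. \tag{2}$$

Then (1) becomes $\ddot x+x-\lambda\dot y=f_1$, $\ \ddot y+\omega^4y-\lambda\dot x=f_2$, where

$$f_1=\kappa(\dot x-\dot y)-x^2\dot x,\qquad f_2=\kappa(\dot y-\dot x)-\sigma\kappa y-y^2\dot y .$$

The variables $P=\dot x-\omega^2y$ and $Q=\dot y+x$ satisfy $\dot P=-Q+f_1$ and $\dot Q=\omega^2P+f_2$. In the complex coordinates $z=x+i\omega y$, $w=\omega P-iQ$ the system is therefore exactly

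$$
\dot z=-i\omega z-\frac{\lambda}{2\omega}w+\frac{\lambda+2}{2\omega}\bar w,\qquad
\dot w=-i\omega w+\omega f_1-if_2. \tag{3}
$$

We say that a monomial has weight $k$ if the rotation $(z,w)\to e^{i\phi}(z,w)$ multiplies it by $e^{ik\phi}$. Monomials of weight 1 are called resonant.

We need the resonant part of $\omega f_1-if_2$ at $w=0$. On this plane put $X=z/2$ and $Y=-iz/(2\omega)$, so that

$$x=X+\bar X,\quad \dot x=-i\omega(X-\bar X),\quad y=Y+\bar Y,\quad \dot y=-i\omega(Y-\bar Y).$$

The resonant part of $x^2\dot x$ is $-i\omega|X|^2X$, and similarly for $y$. Hence

$$
\begin{aligned}
(\omega f_1-if_2)_{\rm res}&=-i\omega\kappa(\omega+i)(X-Y)+i\sigma\kappa Y+i\omega\big(\omega|X|^2X-i|Y|^2Y\big)\\
&=\frac{\kappa}{2\omega}(\sigma+2\omega^2-i\lambda\omega)\,z+i\omega\,\frac{\lambda(\lambda+2)}{8\omega^3}|z|^2z .
\end{aligned}\tag{4}
$$

The cubic term is nonzero because the two oscillators have different amplitudes in the critical mode, $|X|=\omega|Y|$. The quasiharmonic approximation neglects this difference. Chaos for the van der Pol oscillators will follow from (4) as the case $\beta=0$ of the next section.

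## III. Coupled van der Pol–Duffing oscillators

Let the potentials in (1) now be

$$U_1=\frac{x^2}{2}+\beta\frac{x^4}{4},\qquad U_2=(1+\delta)\frac{y^2}{2}+\beta\frac{y^4}{4}. \tag{5}$$

We introduce the quantities

$$
\nu=\frac{9\beta+\sqrt{81\beta^2+8\omega^2}}{2\omega},\qquad
\sigma_*=\lambda\omega\,\frac{\nu^2-1}{2\nu}-2\omega^2,\qquad
\varepsilon=\lambda\sqrt{\frac{\kappa}{8\omega\nu}}, \tag{6}
$$

and define $\chi>0$ and the integer $N$ by

$$
\sinh\chi=\frac{\cosh\big(\pi\sqrt{6\nu^2-1/4}\,\big)}{\sinh 2\pi\nu},\qquad
N=\Big\lceil\frac{2\nu\chi}{\pi}\Big\rceil . \tag{7}
$$

Since $e^\chi>2\sinh\chi$ and $\cosh a/\sinh b>e^{a-b}$ for $b>0$, we have

$$\chi>\ln2+\pi\big(\sqrt{6\nu^2-1/4}-2\nu\big). \tag{8}$$

If $\beta\ge0$, then $\nu\ge\sqrt2$, and (8) gives $\chi>\ln 2+0.42\pi\nu>2.5$. Thus $2\nu\chi>2\pi$ and $N\ge3$.

**Theorem 1.** *Let $\lambda>0$ and $\beta\ge0$. There are positive constants $\kappa_0,\sigma_0,T_0,C$, depending only on $\lambda$ and $\beta$, with the following property. If $(\delta,\mu)$ is given by (2) with*

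$$0<\kappa<\kappa_0,\qquad|\sigma-\sigma_*|<\sigma_0,$$

*then the system (1), (5) has a compact invariant set $K$ within distance $C\sqrt\kappa$ of the origin such that:*

*(a) Every trajectory in $K$ crosses a transversal section $\Sigma$ at successive moments $t_n$, $n\in\mathbb Z$, and*

$$\Big|\varepsilon(t_{n+1}-t_n)-T_0-\frac{\pi j_n}{2\nu}\Big|<\frac{\pi}{4\nu},\qquad j_n\in\{0,\dots,N-1\}. \tag{9}$$

*Every two-sided sequence $(j_n)$ occurs, and this coding semiconjugates the Poincaré map on $K\cap\Sigma$ to the full shift on $N$ symbols.*

*(b) The topological entropy of the flow on $K$ lies between $C^{-1}\sqrt\kappa$ and $C\sqrt\kappa$.*

*(c) The set $K$ is not an attractor: it has a neighborhood which almost every trajectory starting there leaves.*

For $\lambda=2.5$, the value used in [5], the vertex of the wedge is $(\delta,\mu)=(11.25,\,2.5)$. Formula (6) gives $\sigma_*\approx-5.35$, $4.70$ and $26.9$ for $\beta=0$, $1$ and $3$.

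The condition $\lambda>0$ is sharp. Let $\lambda\le0$, $\mu\ge0$, $\delta>-1$ and $\beta\ge0$. The energy $E=(\dot x^2+\dot y^2)/2+U_1+U_2$ satisfies

$$\dot E=(\lambda-x^2)\dot x^2+(\lambda-y^2)\dot y^2-\mu(\dot x-\dot y)^2\le0 .$$

If $\dot E\equiv0$ along a trajectory, then $x$ and $y$ are constant, and hence zero. By LaSalle's principle the origin is globally asymptotically stable.

The rest of this section proves Theorem 1.

### A. Equation for the envelope

The Duffing terms add $-\beta x^3$ to $f_1$ and $-\beta y^3$ to $f_2$. The resonant part of $x^3$ is $3|X|^2X$, so the factor $i\omega$ in the cubic term of (4) becomes $i\omega-3\beta$. We rescale by

$$\tau=\varepsilon t,\qquad z=\rho a,\qquad w=-\frac{2\omega}{\lambda}\varepsilon\rho\, b,\qquad \rho^2=\frac{6\omega^2\kappa}{\lambda+2}.$$

From here on a prime denotes $d/d\tau$. On a fixed ball in $\mathbb C^2$, and for bounded $\sigma$, equations (3) take the form

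$$
a'=-\frac{i\omega}{\varepsilon}a+b-\frac{\lambda+2}{\lambda}\bar b,\qquad
b'=-\frac{i\omega}{\varepsilon}b+G(a,\bar a)+O(\varepsilon).
$$

Here $G$ is the value of $-\lambda(\omega f_1-if_2)/(2\omega\varepsilon^2\rho)$ at $w=0$. It is a cubic polynomial independent of $\kappa$. By (4) its resonant part is

$$\Big[2i\nu-\frac{2\nu}{\lambda\omega}(\sigma+2\omega^2)\Big]a+\Big[\frac{9\beta\nu}{\omega}-3i\nu\Big]|a|^2a .$$

Put $p=1+i\nu$. The definitions (6) give $9\beta\nu/\omega=\nu^2-2$, so the second bracket equals $-p(p+1)$. At $\sigma=\sigma_*$ the first bracket equals $p^2$.

A nonresonant term $cM$ of weight $k\ne1$ is removed by adding $\varepsilon cM/[i(k-1)\omega]$ to the variable in whose equation it appears. Indeed, $M'=-ik\omega M/\varepsilon+O(1)$. Doing this for all such terms gives coordinates $(A,B)=(a,b)+O(\varepsilon)$ in which

$$
A'=-\frac{i\omega}{\varepsilon}A+B+r_1,\qquad
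B'=-\frac{i\omega}{\varepsilon}B+p^2A-p(p+1)|A|^2A+r_2. \tag{10}
$$

The remainders $r_{1},r_2$ and their first derivatives are $O(\varepsilon+|\sigma-\sigma_*|)$ on the ball.

Without the remainders, and in the frame rotating with frequency $\omega/\varepsilon$, we obtain the envelope equation

$$A''=p^2A-p(p+1)|A|^2A,\qquad B=A'. \tag{11}$$

It has the pulse solution $A=(\operatorname{sech}\tau)^p$ [10]. We take the ball above large enough to contain the closure of this orbit in its interior.

### B. Motion near the pulse

Put $u=(A+B/p)/2$ and $v=(A-B/p)/2$. Equation (11) becomes

$$u'=pu+g,\qquad v'=-pv-g,\qquad g=-\tfrac12(p+1)|A|^2A. \tag{12}$$

Let $I_+=|u|^2$, $I_-=|v|^2$, and

$$R=|A|^2,\qquad D=I_+-I_-,\qquad Z=\xi+i\eta=u\bar v-\tfrac14R^2 .$$

These functions are invariant under rotation. Since $I_++I_-=R-2\xi-R^2/2$, the triple $(R,D,Z)$ determines $(u,v)$ up to a common phase.

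We have $\bar A(u-v)=D+2i\eta$. Hence $2u\bar A=R+D+2i\eta$ and $2A\bar v=R-D+2i\eta$. Then (12) gives

$$
\begin{gathered}
R'=2\operatorname{Re}[p(D+2i\eta)],\qquad D'=2(I_++I_-)-2R^2,\\
(u\bar v)'=2i\nu u\bar v+RD+\nu R\eta-\tfrac{i}{2}\nu R^2 .
\end{gathered}
$$

This is the closed system

$$R'=2D-4\nu\eta,\qquad D'=2R-3R^2-4\xi,\qquad Z'=2i\nu Z+3\nu R\operatorname{Im}Z. \tag{13}$$

The identity $|\bar A(u-v)|^2=R\,(R-4\operatorname{Re}u\bar v)$ supplies the constraint

$$D^2+4\eta^2+4R\xi=R^2(1-R). \tag{14}$$

The essential point is that the equation for $Z$ is linear and homogeneous along every solution. By (14), the states with $Z=0$, $R>0$ are exactly those of the pulse, on which

$$R=\operatorname{sech}^2\tau,\qquad I_\pm=\tfrac14\operatorname{sech}^2\tau\,(1\mp\tanh\tau)^2 .$$

With $R=\operatorname{sech}^2\tau$, the last equation in (13) is equivalent to

$$\eta''+(4\nu^2-6\nu^2\operatorname{sech}^2\tau)\eta=0,\qquad \xi=\eta'/(2\nu). \tag{15}$$

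For its solutions define $M_\pm Z(0)=\lim_{\tau\to\pm\infty}e^{-2i\nu\tau}Z(\tau)$. The limits are approached at the rate $e^{-2|\tau|}$. The maps $M_\pm$ are real-linear with determinant 1. So is

$$L=M_+M_-^{-1},\qquad L\zeta=\ell_1\zeta+\ell_2\bar\zeta,\qquad |\ell_1|^2-|\ell_2|^2=1 .$$

The numbers $\ell_1,\ell_2$ are the entries of the transfer matrix of (15), and the transmission coefficient is $|\ell_1|^{-2}$.

For the equation $\eta''+(k^2-V\operatorname{sech}^2\tau)\eta=0$ with $V>1/4$, the transmission coefficient is [15, §25, Problem 4]

$$\frac{\sinh^2\pi k}{\sinh^2\pi k+\cosh^2\big(\pi\sqrt{V-1/4}\,\big)} .$$

Taking $k=2\nu$ and $V=6\nu^2$, we find $|\ell_2|=\sinh\chi$. The singular values $|\ell_1|\pm|\ell_2|$ of $L$ are therefore $e^{\pm\chi}$.

As the Poincaré section we take

$$\Sigma=\{D=0,\ R>1/2,\ |Z|<r_0\}$$

with $r_0$ small. On $\Sigma$, equation (14) determines $R$ as a smooth function of $Z$, close to 1, and $D'$ is close to $-1$. Thus $\Sigma$ is transversal to the flow. We use $\zeta=M_+Z$ and $\arg A$ as coordinates on it.

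**Lemma.** *A solution of (11) starting on $\Sigma$ with small $\zeta\neq0$ first returns to $\Sigma$ after a time $T$, at a point with coordinate $\zeta_1$. As $\zeta\to0$,*

$$T=\ln\frac4{|\zeta|}+o(1),\qquad \zeta_1=L\big(e^{2i\nu T}\zeta\big)+o(|\zeta|),\qquad\int_0^TR\,d\tau=2+o(1). \tag{16}$$

*Proof.* Fix a small $r>0$. Below, $o(1)$ refers to $\zeta\to0$ at fixed $r$, and the constants in $O(r)$ are independent of $r$ and $\zeta$. We write $\Delta$ for any quantity of the form $O(r)+o(1)$.

*Descent.* On the pulse, $I_-=r>I_+$ at a time $\tau_r=\frac12\ln(4/r)+O(r)$. On $[0,\tau_r]$ our solution of (13) converges to the pulse as $\zeta\to0$. By linearity of the equation for $Z$,

$$Z(\tau_r)=e^{2i\nu\tau_r}\zeta(1+\Delta).$$

*Approach to the origin.* While $I_+\le I_-$, we have $R\le4I_-$, and (12) gives $I_-'=-2I_-+O(I_-^2)$. So $I_-$ decreases exponentially, and the integral of $R$ over this stage is $O(r)$. Since $|(e^{-2i\nu\tau}Z)'|\le3\nu R|Z|$, the relation $Z=e^{2i\nu\tau}\zeta(1+\Delta)$ persists.

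On the other hand, $|Z|\le I_-+4I_-^2$, so $I_-$ cannot tend to zero. The stage therefore ends at a finite time $\tau_1$ with $I_+=I_-$. At that time

$$I_\pm=|Z+R^2/4|=|\zeta|(1+\Delta).$$

Integrating $(\ln I_-)'=-2+O(I_-)$ gives $\tau_1-\tau_r=\frac12\ln(r/|\zeta|)+\Delta$.

*Departure from the origin.* Since $R\le2(I_++I_-)$, the derivative $D'=2(I_++I_-)-2R^2$ is positive while $0<I_++I_-<1/4$. Thus $I_+>I_-$ after $\tau_1$, and $I_+'=2I_++O(I_+^2)$. It follows that $I_+$ reaches $r$ at a time $\tau_2$ with

$$\tau_2-\tau_1=\tfrac12\ln(r/|\zeta|)+\Delta .$$

The integral of $R$ is again $O(r)$, so $Z(\tau_2)=e^{2i\nu\tau_2}\zeta(1+\Delta)$.

*Ascent.* At $\tau_2$ we have $I_-\le I_+=r$ and $Z\to0$. The only state with $I_-\le I_+=r$ and $Z=0$ is the state of the pulse at time $-\tau_r$. By compactness our state converges to it. The solution therefore follows the pulse and first meets $\Sigma$ at $T=\tau_2+\tau_r+o(1)$. Linearity of the equation for $Z$ gives

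$$M_-Z(T)=e^{2i\nu\tau_r}Z(\tau_2)(1+\Delta)=e^{2i\nu T}\zeta(1+\Delta).$$

Adding the four stages, we get $T=\ln(4/|\zeta|)+\Delta$ and $\int_0^TR\,d\tau=2+\Delta$. Also $\zeta_1=LM_-Z(T)$. Since $r$ can be taken arbitrarily small, (16) follows. ∎

### C. The horseshoe

By the Lemma, $\zeta_1=F(\zeta)+o(|\zeta|)$, where

$$F(\zeta)=L\big(e^{2i\nu\ln(4/|\zeta|)}\zeta\big).$$

The singular value decomposition of $L$ provides angles $\theta_0,\psi_0$ such that

$$L\big(e^{i(\theta_0+\theta)}\big)=e^{i\psi_0}\big(e^{\chi}\cos\theta+ie^{-\chi}\sin\theta\big).$$

Let $S$ be the double sector of points $\zeta=\pm|\zeta|e^{i(\psi_0+\psi)}\ne0$ with $0\le\psi\le\pi/2$. On $S$ define the continuous real function

$$\Theta(\zeta)=\psi+2\nu\ln\frac4{|\zeta|}+\psi_0-\theta_0 .$$

For a small $\gamma>0$ and an integer $j$, consider the box

$$\Pi_j=\{\zeta\in S:\ \gamma\le\theta\le\pi/2-\gamma\},\qquad\theta=\Theta(\zeta)-j\pi .$$

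The boxes are compact and disjoint, and they shrink to $0$ as $j\to\infty$. For $\zeta\in\Pi_j$,

$$F(\zeta)=\pm|\zeta|e^{i\psi_0}\big(e^\chi\cos\theta+ie^{-\chi}\sin\theta\big).$$

Thus $F(\zeta)$ lies in the interior of $S$, at the angle $\psi_1=\arctan(e^{-2\chi}\tan\theta)$, and

$$\Theta(F(\zeta))-j\pi=\theta-\psi+\psi_1-\nu\ln\big(e^{2\chi}\cos^2\theta+e^{-2\chi}\sin^2\theta\big). \tag{17}$$

As $\theta\to0$, the right side tends to $-\psi-2\nu\chi\le-2\nu\chi$. As $\theta\to\pi/2$, it tends to $\pi-\psi+2\nu\chi\ge\pi/2+2\nu\chi$. By (7), $2\nu\chi>(N-1)\pi$. We can therefore fix $\gamma$, independently of $j$, so that (17) is below $-(N-1)\pi$ on the face $\theta=\gamma$ and above $(N-1)\pi+\pi/2$ on the face $\theta=\pi/2-\gamma$.

All these inequalities hold with margins independent of $j$. The error $o(|\zeta|)$ changes $\psi_1$ and $\Theta$ by $o(1)$. Hence we can fix a large integer $m$ such that the return map of (11) has the following properties on each box $\Pi_j$, $m\le j\le m+N-1$.

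1. The image of the box lies in the interior of $S$.
2. The image of the face $\theta=\gamma$ has $\Theta<m\pi$. The image of the opposite face has $\Theta>(m+N-1)\pi+\pi/2$.
3. The return time satisfies $|T-T_0-\pi(j-m)/(2\nu)|<\pi/(4\nu)$, where $T_0=(m\pi+\theta_0-\psi_0)/(2\nu)$.
4. $T>18$ and $\int_0^TR\,d\tau<3$.

Property 3 follows from (16) and $|\theta-\psi|\le\pi/2-\gamma$. Property 4 follows from (16) for large $m$.

### D. Return to the original equations

Let $\hat\Pi_j\subset\Sigma$ be the compact set of points with $\zeta\in\Pi_j$ and arbitrary $\arg A$. We now follow the exact system (10) from the $N$ sets $\hat\Pi_m,\dots,\hat\Pi_{m+N-1}$.

The vector $e^{i\omega\tau/\varepsilon}(A,B)$ satisfies the first-order form of (11) up to an additive error $O(\varepsilon+|\sigma-\sigma_*|)$. Since $m$ is fixed, the return times for (11) are bounded. By Gronwall's inequality, the rotation-invariant functions $R,D,Z$ stay within $O(\varepsilon+|\sigma-\sigma_*|)$ of their values for (11) over such times. The same holds for $D'$, because the fast rotation does not contribute to it.

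So for small $\kappa_0$ and $\sigma_0$, the section $\Sigma$ remains transversal, and the first return map $\Phi$ of the exact system is defined and continuous on these sets. Properties 1–4 are strict inequalities on compact sets, so they hold for $\Phi$. No information about the phase $\arg A$ is needed.

*Proof of (a).* Call a path in $\hat\Pi_j$ a crossing if it joins the faces $\theta=\gamma$ and $\theta=\pi/2-\gamma$. Crossings exist: fix $\psi$ and $\arg A$, and vary $|\zeta|$. By properties 1 and 2, the image of a crossing stays over $S$, while $\Theta$ runs through the ranges of all $N$ boxes. The image thus contains a crossing of each of the $N$ sets.

By induction, every finite sequence of these sets is visited in order by some orbit of $\Phi$. By compactness, the same is true of every two-sided sequence. Let $\Gamma$ be the set of points whose full orbits stay in $\bigcup_j\hat\Pi_j$. It is compact. Its coding by $j-m$ is continuous and onto, and turns $\Phi$ into the shift. Let $K$ be the union of the trajectories through $\Gamma$. It is compact, and $K\cap\Sigma=\Gamma$. Property 3 gives (9), and the scaling of $z$ and $w$ places $K$ within $O(\sqrt\kappa)$ of the origin.

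*Proof of (b).* The uniform Bernoulli measure on the shift lifts to an invariant measure on $\Gamma$ with entropy at least $\ln N$. The return time in $t$ is less than $\varepsilon^{-1}[T_0+N\pi/(2\nu)]$. Abramov's formula and the variational principle give

$$h_{\rm top}(K)\ge\frac{\varepsilon\ln N}{T_0+N\pi/(2\nu)} .$$

For the upper bound, the large linear part of (10) is skew-symmetric, and the rest has a Lipschitz constant $C_1$ independent of $\kappa$. Distances between trajectories in $K$ thus grow at most like $e^{C_1\tau}$. In four dimensions this gives $h_{\rm top}(K)\le4C_1\varepsilon$. Finally, $\varepsilon$ is a constant multiple of $\sqrt\kappa$.

*Proof of (c).* The divergence of (1) in the variables $(x,\dot x,y,\dot y)$ is $2\kappa-x^2-y^2$. We have $x^2+y^2\le|z|^2\le6\kappa|a|^2$ and $|a|^2=R+O(\varepsilon)$. By property 4, after reducing $\kappa_0$ if necessary, the integral of the divergence with respect to $\tau$ over one return exceeds $\kappa(2T-18)>\kappa T$.

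Hence, for some $t_*>0$, the time-$t_*$ map has Jacobian greater than 2 on a bounded neighborhood $W$ of $K$. The set of points that never leave $W$ is carried into itself by this map, while its volume is at least doubled. Its volume is therefore zero. Theorem 1 is proved. ∎

The trajectories in $K$ have a simple form. Near each moment $t_n$, the envelope $\sqrt{x^2+\omega^2y^2}$ is close to $\rho\operatorname{sech}\varepsilon(t-t_n)$. Between these bursts both oscillators are almost at rest, and the symbols $j_n$ record the lengths of the pauses. By (6) and (7), the number $N$ of available symbols grows like $\beta^2$ as $\beta\to\infty$.

## IV. Coupled oscillators with different potentials of the fourth degree

The two oscillators need not have the same nonlinearity. Consider

$$U_1=\frac{x^2}{2}+\beta_1\frac{x^4}{4}+W_1(x),\qquad U_2=(1+\delta)\frac{y^2}{2}+\beta_2\frac{y^4}{4}+W_2(y), \tag{18}$$

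where $W_1=O(x^5)$ and $W_2=O(y^5)$ are fixed smooth functions.

**Theorem 2.** *Let $\lambda>0$, and suppose that*

$$\beta:=\frac{\omega^4\beta_1-\beta_2}{\omega^4-1}\ge-\frac{\omega}{9}.$$

*Define $\nu,\sigma_*,\varepsilon,N$ by (6) and (7) with this $\beta$. Then $N\ge2$, and the conclusions of Theorem 1 hold for the system (1), (18), with constants that may also depend on the potentials.*

*Proof.* The cubic coefficient in (4) becomes

$$\frac{\omega^4(i\omega-3\beta_1)-(i\omega-3\beta_2)}{8\omega^3}=(i\omega-3\beta)\frac{\lambda(\lambda+2)}{8\omega^3}.$$

After rescaling, the forces produced by $W_1,W_2$ are $O(\rho^3/\varepsilon^2)=O(\varepsilon)$, together with their first derivatives. So (10) holds unchanged, as does the formula for the divergence.

Since $9\beta/\omega=\nu-2/\nu$, the hypothesis means $\nu\ge1$. Then (8) gives $\chi>\ln2+0.39\pi\nu>1.9$. Hence $2\nu\chi>\pi$ and $N\ge2$. Sections III B–D apply as they stand. ∎

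Theorem 2 includes moderately soft springs. It does not include the wells with no quadratic part that are also considered in [5]. For those the linearization has a double zero eigenvalue, and the point where two oscillatory modes merge is absent.

## V. Conclusion

For every $\beta\ge0$, the plane (frequency mismatch – coupling value) of two van der Pol–Duffing oscillators contains an open region of positive topological entropy if and only if $\lambda>0$. A wedge of such parameters has its vertex at $\mu=\lambda$, $\delta=\lambda^2+2\lambda$ and the direction given by (6). Anisochronism turns this wedge and increases the number of symbols in the horseshoe, but chaos is already present for the quadratic potential.

The chaotic set constructed here is non-attracting, so a chart of established regimes does not display it. The theorems give no numerical bound for the size of the wedge. They also leave open a proof of the attracting chaos observed in [5], and the question whether attracting chaos can occur at $\beta=0$.
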